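\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A Short Proof of the Monotonicity of Eigenvalue Moments]{A Short Proof of the Monotonicity of Eigenvalue Moments and of Sharp Lieb-Thirring Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Stubbe's monotonicity theorem for the squares of the negative eigenvalues of $-\alpha\Delta+V$, and of the sharp Lieb-Thirring inequality that follows from it. The proof needs neither a trace identity nor perturbation theory, and it covers all locally integrable potentials.
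\end{abstract}
\maketitle

\section{Introduction}
Let $V$ be a real, locally integrable function on $\R^d$, $d\geq1$. We study how the negative eigenvalues $E_j(\alpha)$ of
\begin{equation}\label{H}
  H(\alpha)=-\alpha\Delta+V(x)
\end{equation}
depend on $\alpha>0$. Write $t_\pm=\max(\pm t,0)$. Lieb and Thirring \cite{LT} bounded the moments $\alpha^{d/2}\sum_jE_j(\alpha)_-^\sigma$ by multiples of $\int V_-^{\sigma+d/2}$. The constant in such a bound is at least
\begin{equation}\label{Lcl}
  L^{cl}_{\sigma,d}=\int_{\R^d}(1-|p|^2)_+^\sigma\,\frac{dp}{(2\pi)^d}
  =(4\pi)^{-\frac d2}\frac{\Gamma(\sigma+1)}{\Gamma(\sigma+\frac d2+1)},
\end{equation}
and Laptev and Weidl \cite{LW} proved that this value is admissible for $\sigma\geq\frac32$ (see also \cite{BL}). Stubbe \cite{St1} discovered that for $\sigma\geq2$ the moments are even monotone in $\alpha$.

To state his theorem without restrictions on $V$, we put $q_\alpha[u]=\int(\alpha|\nabla u|^2+V|u|^2)\,dx$ and define
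\begin{equation}\label{minmax}
  E_j(\alpha)=\inf_{\substack{M\subset C_0^\infty(\R^d)\\ \dim M=j}}\;\max_{\substack{u\in M\\ \|u\|=1}}q_\alpha[u],
  \qquad S(\alpha,V)=\sum_{j\geq1}E_j(\alpha)_-^2\in[0,\infty].
\end{equation}
Whenever the closure of $q_\alpha$ defines a semibounded operator $H(\alpha)$ with discrete negative spectrum, the negative numbers $E_j(\alpha)$ are its negative eigenvalues, counted with multiplicity. This is the min-max principle \cite[Section XIII.1]{RS}. The following statement therefore contains the main theorem of \cite{St1}, which concerns potentials $V\leq0$ vanishing at infinity.

\begin{thm}\label{main}
For every real $V\in L^1_{loc}(\R^d)$ the function $\alpha\mapsto\alpha^{\frac d2}S(\alpha,V)$ is non-increasing on $(0,\infty)$, and
\begin{equation}\label{LT2}
  \alpha^{\frac d2}\sum_jE_j(\alpha)_-^2\leq L^{cl}_{2,d}\int_{\R^d}V_-(x)^{2+\frac d2}\,dx .
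\end{equation}
\end{thm}

The proof in \cite{St1} has three ingredients. The first is the trace identity of Harrell and Stubbe \cite{HS1,HS2}, an expansion over the whole spectrum, including its continuous part. The second is the Feynman-Hellmann theorem, for which eigenvalues must be followed through crossings and up to the threshold. The third is the semiclassical limit $\alpha\to0$. The later versions in \cite{HS3} and \cite[Section 2]{St2} commute $H(\alpha)$ with plane waves in place of coordinates, and keep all three ingredients. For a textbook account see \cite[Chapter 7]{FLW}.

We retain Stubbe's plan of deducing monotonicity from a lower bound on the kinetic energy, but need none of these three results. The lower bound comes from the sign of $E(E+\lambda)$ for $E\geq0$, $\lambda>0$. Two values of $\alpha$ are compared by Bessel's inequality, so no eigenvalue is differentiated. The constant in \eqref{LT2} comes from a Riemann sum. Apart from min-max and the spectral theorem, the only fact we quote is that a bounded potential of compact support does not change the essential spectrum of $-\alpha\Delta$ \cite[Section XIII.4]{RS}.

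Since $V$ is arbitrary in Theorem \ref{main}, the second theorem of \cite{St1} follows by integration.

\begin{thm}\label{heat}
Let $t>0$, and let $V\in L^1_{loc}(\R^d)$ be real with $\int e^{-tV}dx<\infty$. Then $\alpha\mapsto\alpha^{\frac d2}\tr e^{-tH(\alpha)}$ is non-increasing and is bounded by $(4\pi t)^{-\frac d2}\int e^{-tV}dx$.
\end{thm}

\section{Proof of Main Results}
It is clear from \eqref{minmax} that $S(\alpha,V)$ decreases when $V$ increases. Moreover,
\begin{equation}\label{lsc}
  S(\alpha,V)\leq\liminf_{n\to\infty}S(\alpha,V_n)\qquad\text{if $V_n\to V$ in $L^1_{loc}$.}
\end{equation}
Indeed, the forms converge on each $M$ in \eqref{minmax}. Hence the upper limit of the $j$-th min-max value for $V_n$ is at most that for $V$, and Fatou's lemma applies.

We call $V$ \emph{regular} if it is bounded below and $V\geq1$ outside some ball. The closure of $q_\alpha$ then defines $H(\alpha)$. Its form domain lies in $H^1(\R^d)$, does not depend on $\alpha$, and is invariant under multiplication by plane waves. Since $V-1$ is bounded below by a bounded function of compact support, the essential spectrum lies in $[1,\infty)$. So the negative spectrum consists of finitely many eigenvalues $-\lambda_j$. We choose real orthonormal eigenfunctions $\phi_j$ for them and put $T_j=\|\nabla\phi_j\|^2$.

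\begin{lem}\label{kinetic}
If $V$ is regular, then $d\sum_j\lambda_j^2\leq4\alpha\sum_j\lambda_jT_j$.
\end{lem}

\begin{proof}
Write $H=H(\alpha)$. Fix a coordinate $x_\nu$ and a real $k\neq0$, and let $\psi_j=e^{ikx_\nu}\phi_j$. By the product rule,
\[
  (H+\lambda_j)\psi_j=\alpha e^{ikx_\nu}\big(k^2\phi_j-2ik\,\partial_\nu\phi_j\big).
\]
This holds weakly and the right side is in $L^2$, so $\psi_j$ is in the domain of $H$. Because $\phi_j$ is real,
\begin{equation}\label{I}
\begin{split}
  I_j:=\langle H\psi_j,(H+\lambda_j)\psi_j\rangle
  &=\|(H+\lambda_j)\psi_j\|^2-\lambda_j\langle\psi_j,(H+\lambda_j)\psi_j\rangle\\
  &=\alpha k^2\big(\alpha k^2+4\alpha\|\partial_\nu\phi_j\|^2-\lambda_j\big).
\end{split}
\end{equation}
On the other hand, $E(E+\lambda_j)\geq0$ for $E\geq0$. By the spectral theorem we can only decrease $I_j$ by keeping the negative spectrum alone. Thus
\[
  \sum_j\lambda_jI_j\geq\sum_{j,l}\lambda_j\lambda_l(\lambda_l-\lambda_j)
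  \Big|\int_{\R^d}e^{ikx_\nu}\phi_j\phi_l\,dx\Big|^2=0,
\]
since the summand is antisymmetric in $j$ and $l$. Insert \eqref{I}, divide by $\alpha k^2$, let $k\to0$ and sum over $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<\beta<\alpha$, and suppose first that $V$ is regular. We use the $\phi_j$ as trial functions for $H(\beta)$. If $-\mu_l$ are the negative eigenvalues of $H(\beta)$, with orthonormal eigenfunctions $\chi_l$, then
\[
  0<\lambda_j+(\alpha-\beta)T_j=-q_\beta[\phi_j]\leq\sum_l\mu_l\,|\langle\chi_l,\phi_j\rangle|^2 .
\]
By Bessel's inequality, the weights $|\langle\chi_l,\phi_j\rangle|^2$ sum to at most one over either index. Squaring, applying the Cauchy-Schwarz inequality and summing over $j$, we get
\[
  S(\beta,V)\geq\sum_j\big(\lambda_j+(\alpha-\beta)T_j\big)^2
  \geq\sum_j\lambda_j^2+2(\alpha-\beta)\sum_j\lambda_jT_j .
\]
Lemma \ref{kinetic} turns this into
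\begin{equation}\label{step}
  S(\beta,V)\geq\Big(1+\frac d2\Big(1-\frac\beta\alpha\Big)\Big)S(\alpha,V).
\end{equation}
Now pass from $\alpha$ to $\beta$ in $n$ steps of ratio $r=(\beta/\alpha)^{1/n}$, and apply \eqref{step} to each. Since $n(1-r)\to\log(\alpha/\beta)$, the total factor $(1+\frac d2(1-r))^n$ tends to $(\alpha/\beta)^{d/2}$. This proves the monotonicity for regular $V$.

For general $V$, let $V_n=\max(V,-n)$ on $|x|\leq n$ and $V_n=\max(V,1)$ elsewhere. These potentials are regular, $V_n\geq V$, and $V_n\to V$ in $L^1_{loc}$. Hence
\[
  \alpha^{\frac d2}S(\alpha,V_n)\leq\beta^{\frac d2}S(\beta,V_n)\leq\beta^{\frac d2}S(\beta,V),
\]
and \eqref{lsc} gives $\alpha^{\frac d2}S(\alpha,V)\leq\beta^{\frac d2}S(\beta,V)$.

To prove \eqref{LT2}, we may assume that $V=-V_-\in L^{2+d/2}$. By \eqref{lsc} and density, we may further assume that $V=-v_i\leq0$ on finitely many disjoint cubes $Q_i$ of side $\ell$, and $V=0$ elsewhere. Then $q_\beta[u]\geq\sum_i\int_{Q_i}(\beta|\nabla u|^2-v_i|u|^2)\,dx$. The Neumann eigenvalues of a cube are $\pi^2|m|^2/\ell^2$ with $m\in\mathbb{N}_0^d$, so monotonicity and min-max give
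\[
  \alpha^{\frac d2}S(\alpha,V)\leq\beta^{\frac d2}S(\beta,V)
  \leq\sum_i\beta^{\frac d2}\sum_{m\in\mathbb{N}_0^d}\Big(v_i-\frac{\beta\pi^2|m|^2}{\ell^2}\Big)_+^2 .
\]
The right side is a Riemann sum of mesh $\pi\sqrt\beta/\ell$. As $\beta\to0$ it tends to
\[
  \sum_i\Big(\frac\ell\pi\Big)^d\int_{[0,\infty)^d}(v_i-|p|^2)_+^2\,dp
  =L^{cl}_{2,d}\sum_i\ell^d\,v_i^{2+\frac d2},
\]
which is the right side of \eqref{LT2}.
\end{proof}

\begin{rem}
The inequality of Lemma \ref{kinetic} is due to Harrell and Stubbe \cite{HS1,HS2}, and for the Dirichlet Laplacian to H.~C.~Yang (see \cite{As}). Cancellation by antisymmetry occurs in their proofs too, and the use of plane waves is taken from \cite{HS3,St2}. The trial function estimate is a form of Peierls' inequality, and the last step is the classical Neumann bracketing. What we add is the direct derivation of the lemma from \eqref{I} and the replacement of the differential inequality by \eqref{step}.
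\end{rem}

\begin{proof}[Proof of Theorem \ref{heat}]
Since $e^{-tE}=\frac{t^3}2\int_\R(z-E)_+^2e^{-tz}dz$, we have
\[
  \sum_je^{-tE_j(\alpha)}=\frac{t^3}{2}\int_\R S(\alpha,V-z)\,e^{-tz}\,dz .
\]
Theorem \ref{main} for the potentials $V-z$ gives the monotonicity. It also gives the bound, because
\[
  \frac{t^3}2L^{cl}_{2,d}\int_\R(z-v)_+^{2+\frac d2}e^{-tz}\,dz=(4\pi t)^{-\frac d2}e^{-tv}.
\]
Finally, $V_-\in L^p$ for all $1\leq p<\infty$, so $H(\alpha)$ is well defined and semibounded. The bound shows that $E_j(\alpha)\to\infty$. Hence the spectrum is discrete and the sum equals $\tr e^{-tH(\alpha)}$.
\end{proof}

\section{Extensions and Discussion}
Nothing in this section is needed for the theorems above. We first recover the extension to higher moments given in \cite{St1}, by integrating over the energy as in \cite{AL,HS3}.

\begin{cor}
Let $f\in C^1(\R)$ vanish on $[0,\infty)$ and have a concave derivative. Then $\alpha^{\frac d2}\sum_jf(E_j(\alpha))$ is non-increasing in $\alpha$ and is at most
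\[
  (2\pi)^{-d}\iint f(|p|^2+V(x))\,dp\,dx .
\]
For $f(E)=E_-^\sigma$ with $\sigma\geq2$, this bound equals $L^{cl}_{\sigma,d}\int V_-^{\sigma+d/2}dx$.
\end{cor}

\begin{proof}
The right derivative of $f'$ is non-increasing and vanishes on $[0,\infty)$. It therefore equals $2\mu((E,\infty))$ for a positive measure $\mu$ on $(-\infty,0]$, and $f(E)=\int(z-E)_+^2\,d\mu(z)$. Apply Theorem \ref{main} to $V-z$ and integrate.
\end{proof}

The harmonic oscillator shows that monotonicity fails for $\sigma<2$ \cite{St1}. The next inequality exhibits the exponent $2$ as $\frac32+\frac12$. It also yields the monotonicity in finitely many steps, without eigenfunctions of $H(\alpha)$ and without Lemma \ref{kinetic}.

\begin{prop}\label{matrix}
For Hermitian matrices $A$ and $P$ of the same size,
\begin{equation}\label{AP}
  \int_\R\tr\big(A+(k-P)^2\big)_-^{3/2}\,dk\leq\frac{3\pi}8\tr A_-^2 .
\end{equation}
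\end{prop}

\begin{proof}
The function $g(k)=(A+(k-P)^2)_-^{1/2}$ is continuous and supported in some interval $[-K,K]$. Put
\[
  \rho=\frac1\pi\int g(k)\,dk,\qquad G(z)=\frac1\pi\int\frac{g(k)}{z-k}\,dk,\qquad
  F(z)=\tr\big(G(z)+P-z\big)^3 .
\]
Expanding the cube, we find that the coefficient of $1/z$ in $F$ at infinity is
\[
  c=\frac3\pi\int\tr\big(g(k)(k-P)^2\big)\,dk-3\tr\rho^2 .
\]
For $z=k+i\varepsilon$ write $G(z)+P-z=X-iY$ with $X,Y$ Hermitian. Then $Y$ is $\varepsilon$ plus the Poisson integral of $g$, so $Y\geq0$ and $Y\to g$ uniformly as $\varepsilon\downarrow0$. Also,
\[
  -\im F(z)=3\tr XYX-\tr Y^3\geq-\tr Y^3 .
\]
Integrate $F$ around the rectangle with corners $\pm(K+1)\pm i\varepsilon$, using $F(\bar z)=\overline{F(z)}$. This gives
\[
  c=-\frac1\pi\lim_{\varepsilon\downarrow0}\int_{-K-1}^{K+1}\im F(k+i\varepsilon)\,dk\geq-\frac1\pi\int\tr g^3\,dk .
\]
Since $\tr\big(g\,(k-P)^2\big)=-\tr g^3-\tr gA$ and $\rho\geq0$, we conclude that
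\[
  \frac2\pi\int\tr g^3\,dk\leq-3\tr\rho A-3\tr\rho^2\leq3\tr(\rho A_--\rho^2)\leq\frac34\tr A_-^2 .\qedhere
\]
\end{proof}

To deduce the monotonicity, let $p_\nu=-i\partial_\nu$. For $a\in(0,\infty)^d$ define $q_a$, $E_j(a)$ and $S(a)$ as in \eqref{minmax}, for the operator $\sum_\nu a_\nu p_\nu^2+V$. Let $b$ arise from $a$ by lowering $a_1$ to $b_1=a_1-s^2>0$. Because
\[
  b_1p_1^2+(k-sp_1)^2=a_1\Big(p_1-\frac{sk}{a_1}\Big)^2+\frac{b_1}{a_1}k^2,
\]
a gauge transformation shows that the form $q_b[u]+\|(k-sp_1)u\|^2$ has the min-max values $E_j(a)+b_1k^2/a_1$.

Let $A$ and $P$ be the matrices of $q_b$ and $sp_1$ on a finite-dimensional space $M\subset C_0^\infty$. On $M$ the above form dominates $A+(k-P)^2$, and $\tr A_-^2\leq S(b)$ by min-max. Apply \eqref{AP} along an increasing sequence of such spaces, chosen so that every test function is a $C^1$-limit of functions from their union with supports in a common ball. For each $k$ the eigenvalues of the restricted form decrease to its min-max values. Monotone convergence gives
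\[
  \frac{3\pi}8\sqrt{\frac{a_1}{b_1}}\,S(a)
  =\int_\R\sum_j\Big(E_j(a)+\frac{b_1}{a_1}k^2\Big)_-^{3/2}dk\leq\frac{3\pi}8S(b).
\]
Lowering the $d$ coefficients from $\alpha$ to $\beta$ one after another, we again obtain $\alpha^{\frac d2}S(\alpha,V)\leq\beta^{\frac d2}S(\beta,V)$.

\begin{rem}
Inequality \eqref{AP} is the analogue, per unit length, of the Laptev-Weidl inequality \cite{LW} for the matrix potential $e^{ixP}Ae^{-ixP}$. For scalars, the estimate $c\geq-\frac1\pi\int g^3$ is a form of Voiculescu's free Cram\'er-Rao inequality \cite{Vo}. A related completion of the square, in position space, is used by Read and Schulz \cite{ReSc}.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AL} M. Aizenman and E. H. Lieb, \emph{On semi-classical bounds for eigenvalues of Schr\"odinger operators}, Phys. Lett. A \textbf{66} (1978), 427--429.
\bibitem{As} M. S. Ashbaugh, \emph{Isoperimetric and universal inequalities for eigenvalues}, arXiv:math/0008087.
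\bibitem{BL} R. Benguria and M. Loss, \emph{A simple proof of a theorem of Laptev and Weidl}, Math. Res. Lett. \textbf{7} (2000), 195--203.
\bibitem{FLW} R. L. Frank, A. Laptev and T. Weidl, \emph{Schr\"odinger Operators: Eigenvalues and Lieb-Thirring Inequalities}, Cambridge University Press, 2023.
\bibitem{HS1} E. M. Harrell II and J. Stubbe, \emph{On trace identities and universal eigenvalue estimates for some partial differential operators}, Trans. Amer. Math. Soc. \textbf{349} (1997), 1797--1809.
\bibitem{HS2} E. M. Harrell II and J. Stubbe, \emph{Universal bounds and semiclassical estimates for eigenvalues of abstract Schr\"odinger operators}, SIAM J. Math. Anal. \textbf{42} (2010), 2261--2274.
\bibitem{HS3} E. M. Harrell II and J. Stubbe, \emph{Trace identities for commutators, with applications to the distribution of eigenvalues}, Trans. Amer. Math. Soc. \textbf{363} (2011), 6385--6405.
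\bibitem{LW} A. Laptev and T. Weidl, \emph{Sharp Lieb-Thirring inequalities in high dimensions}, Acta Math. \textbf{184} (2000), 87--111.
\bibitem{LT} E. H. Lieb and W. Thirring, \emph{Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities}, in: Studies in Mathematical Physics, Princeton University Press, 1976, 269--303.
\bibitem{ReSc} L. Read and M. R. Schulz, \emph{The sharp one-dimensional Lieb-Thirring inequality for the sum of eigenvalues}, arXiv:2609.10478.
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.
\bibitem{St1} J. Stubbe, \emph{Universal monotonicity of eigenvalue moments and sharp Lieb-Thirring inequalities}, J. Eur. Math. Soc. \textbf{12} (2010), 1347--1353; arXiv:0810.1573.
\bibitem{St2} J. Stubbe, \emph{Sum rules and a second order Feynman-Hellmann theorem for abstract operators with applications}, arXiv:2605.24694.
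\bibitem{Vo} D. Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, I}, Comm. Math. Phys. \textbf{155} (1993), 71--92.
\end{thebibliography}

\end{document}
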